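\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[The Structure of Generalized Bassian Groups]{A Short Proof of the Structure Theorem \\ for Generalized Bassian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchev and Keef proved that a generalized Bassian abelian group has finite torsion-free rank, and deduced that it is the direct sum of a Bassian group and an elementary group. They established the converse for a large class of groups, and Das, Ko\c san, Ta\c sdemir and \v Zemli\v cka later established it in general. We give a short, self-contained proof of all of this. Finiteness of the rank is obtained without examining the torsion subgroup. The decomposition and the full converse both come from a single Bassian subgroup with elementary quotient. No use is made of Ext, valuated groups or Ulm invariants.
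\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``group'' means additive abelian group, and unexplained terms are as in \cite{F}. We write $r_0(G)$ for the torsion-free rank of $G$, $T=T(G)$ for its torsion subgroup and $T_p=T_p(G)$ for the $p$-component of $T$. The direct sum of countably many copies of $X$ is $X^{(\omega)}$. A group is {\it elementary} if each of its elements has finite square-free order. This property passes to subgroups and quotients, and all subgroups of such a group are summands.

We are concerned with three classes of groups.

\begin{definition} (\cite{CDG1}, \cite{CDG2}, \cite{DK})
Consider the subgroups $N$ of $G$ for which $G$ embeds in $G/N$. If the only one is $0$, then $G$ is {\it Bassian}. If all of them are summands of $G$, then $G$ is {\it generalized Bassian}. A direct sum of a Bassian group and an elementary group is a {\it B+E-group}.
\end{definition}

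Chekhlov, Danchev and Goldsmith classified the Bassian groups in \cite{CDG1}. In \cite{CDG2} they showed that each $pT_p$ is finite in a generalized Bassian group, and asked whether the torsion-free rank must be finite too. The main theorem of Danchev and Keef \cite[Theorem~3.5]{DK} says that it must, and from this they deduced that the group is B+E \cite[Corollary~3.6]{DK}. They conjectured the converse, and proved it when there is a nice free subgroup with torsion quotient \cite[Theorem~4.7]{DK}. The conjecture was settled by Das, Ko\c san, Ta\c sdemir and \v Zemli\v cka \cite{DKTZ}. The combined result is as follows.

\begin{theorem}\label{main}
For a group $G$, the following are equivalent:

(a) $G$ is generalized Bassian;

(b) $r_0(G)$ is finite and $pT_p$ is finite for every prime $p$;

(c) $G$ is a {\rm B+E}-group.
\end{theorem}

Our purpose is to prove this theorem directly, assuming only textbook facts and nothing from the papers just named. The argument is arranged as follows.

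\medskip

In Section~\ref{A} we show that (a) implies (b), beginning with the rank (Theorem~\ref{rank}). The proof of that result in \cite{DK} also maps a free subgroup onto a divisible group. However, it first needs the finiteness of each $pT_p$ and a cardinality argument to split off an elementary summand, and afterwards it must exclude a divisible summand of infinite rank. All three steps can be dropped. The embedding that makes this possible is due to Chekhlov, Danchev and Keef \cite[Lemma~2.2]{CDK}. They apply it to free subgroups and to unbounded $p$-groups in order to describe the finitely Bassian and semi Bassian groups, while quoting \cite{DK} for the generalized Bassian ones. Section~\ref{A} adapts their argument; what we add there is the observation that the relevant kernels are not summands.

\medskip

Section~\ref{B} contains our main contribution. In a group satisfying (b), we take the preimage $B$ of the Frattini subgroup of $G/F$, where $F$ is finitely generated and $G/F$ is torsion. Then $B$ is Bassian, and every subgroup meeting $B$ trivially is an elementary summand. A maximal such subgroup yields (c). If $G$ embeds in $G/N$, a suitable choice of $F$ makes $N$ such a subgroup, which yields (a). This replaces both the Ext computation in \cite[Theorem~3.1]{DK} and the use of valuated groups and relative Ulm invariants in \cite[Section~4]{DK}, and it needs no niceness hypothesis. We have not been able to consult the proof in \cite{DKTZ}, so we make no comparison with its method.

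\medskip

In Section~\ref{C} we recover the results of \cite{DK} on subgroups and on the decomposition of groups with bounded $p$-torsion.

\section{Finiteness conditions on generalized Bassian groups}\label{A}

The following lemma uses only the injectivity of divisible groups. Its construction is that of \cite[Lemma~2.2]{CDK}.

\begin{lemma}\label{split}
Let $H$ be a subgroup of a generalized Bassian group $G$, and let $D$ be a divisible group in which $H$ embeds. Then every epimorphism $\alpha:H\to D$ splits.
\end{lemma}

\begin{proof}
Let $\beta:H\to D$ be injective. Extend $\alpha$ and $\beta$ to homomorphisms $G\to D$, keeping their names, and consider the two maps $G\to D\oplus (G/H)$ given by
$$
x\mapsto(\beta(x),\,x+H)\qquad\text{and}\qquad x\mapsto(\alpha(x),\,x+H).
$$
The first is injective. The second is surjective, since it carries $H$ onto $D\oplus 0$ and its image projects onto $G/H$; its kernel is $K=H\cap\ker\alpha$. Hence $G$ embeds in $G/K$. So $K$ is a summand of $G$, and therefore of $H$.
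\end{proof}

This gives the main theorem of \cite{DK} at once.

\begin{theorem}\label{rank}
If $G$ is generalized Bassian, then $r_0(G)$ is finite.
\end{theorem}

\begin{proof}
Otherwise $G$ has a subgroup $H\cong\Z^{(\omega)}$. The divisible group $D=\Q^{(\omega)}$ contains a copy of $H$ and, being countable, is an epimorphic image of $H$. By Lemma~\ref{split}, $D$ embeds in the free group $H$, which is absurd.
\end{proof}

The other half of (b) is \cite[Lemma~3.1]{CDG2}. It follows from the same lemma together with three standard facts (see \cite{F}): a bounded pure subgroup is a summand, a bounded group is a direct sum of cyclic groups, and an unbounded reduced $p$-group has an unbounded basic subgroup.

\begin{proposition}\label{torsion}
If $G$ is generalized Bassian, then $pT_p$ is finite for every prime $p$.
\end{proposition}

\begin{proof}
Multiplication by $p$ is a non-split epimorphism of $\Z(p^\infty)$ onto itself, so $T_p$ is reduced by Lemma~\ref{split}. If $T_p$ were unbounded, a basic subgroup would contain a copy of $H=\bigoplus_{n\geq1}\Z(p^n)$. The group $D=\Z(p^\infty)^{(\omega)}$ contains a copy of $H$ and, like every countable $p$-group, is an epimorphic image of $H$. As $H$ is reduced, this contradicts Lemma~\ref{split}.

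So $T_p$ is bounded, and hence is a summand of $G$ and a direct sum of cyclic groups. If $pT_p$ were infinite, some $C=\Z(p^k)$ with $k\geq2$ would occur infinitely often in this sum, giving $G\cong G\oplus C$. Then $G\oplus C$ would embed in $(G\oplus C)/pC\cong G\oplus\Z(p)$, although $pC$ is not a summand of $C$.
\end{proof}

\section{Bassian subgroups with elementary quotients}\label{B}

We start with two easy observations. The first is the counting half of the classification in \cite{CDG1}.

\begin{lemma}\label{count}
If $r_0(G)$ is finite and every $T_p$ is finite, then $G$ is Bassian.
\end{lemma}

\begin{proof}
Let $G$ embed in $G/N$. Then $r_0(G)\leq r_0(G)-r_0(N)$, so $N$ is torsion. Hence the finite group $T_p$ embeds in $T_p(G/N)\cong T_p/T_p(N)$, and $T_p(N)=0$ for all $p$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $B$ and $N$ be subgroups of $G$ such that $G/B$ is elementary and $N\cap B=0$. Then $N$ is elementary, and $G=N\oplus A$ for some $A\supseteq B$.
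\end{lemma}

\begin{proof}
We have $N\cong(N+B)/B$, and $G/B=((N+B)/B)\oplus(A/B)$ for some $A\supseteq B$. Thus $G=N+A$ and $N\cap A\subseteq N\cap B=0$.
\end{proof}

Now let $G$ satisfy condition (b) of Theorem~\ref{main}. Since $r_0(G)$ is finite, there are finitely generated subgroups $F$ with $G/F$ torsion. For any such $F$, define the subgroup $B(F)\supseteq F$ of $G$ by
$$
B(F)/F=\bigoplus_p\, pT_p(G/F).
$$

\begin{lemma}\label{core}
The subgroup $B=B(F)$ has the following properties:

(1) $G/B$ is elementary;

(2) a homomorphism from $G$ to an elementary group that vanishes on $F$ also vanishes on $B$;

(3) every $T_p(B)$ is finite, and so $B$ is Bassian.
\end{lemma}

\begin{proof}
Since $G/F=\bigoplus_pT_p(G/F)$, (1) is clear. A homomorphism from $G/F$ to an elementary group kills each $pT_p(G/F)$, which is (2).

Applying (2) to $G\to G/(F+pG)$ gives $B\subseteq F+pG$. So the natural map $T_p(B)\to G/pG$ has its image in the finite group $(F+pG)/pG$. Its kernel lies in $T_p\cap pG=pT_p$, which is also finite. Thus $T_p(B)$ is finite, and Lemma~\ref{count} completes the proof of (3).
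\end{proof}

The decomposition now follows, using any $F$.

\begin{theorem}\label{BE}
If $r_0(G)$ and all $pT_p$ are finite, then $G$ is a {\rm B+E}-group.
\end{theorem}

\begin{proof}
Let $B=B(F)$, and choose a subgroup $E$ maximal subject to $E\cap B=0$. By Lemma~\ref{disjoint}, $E$ is elementary and $G=E\oplus A$ with $B\subseteq A$. Any $a\in A$ of order $p$ lies in $B$, for otherwise
$$
(E\oplus\langle a\rangle)\cap B=\langle a\rangle\cap B=0,
$$
contrary to maximality. So multiplication by $p$ on $T_p(A)$ has kernel inside $T_p(B)$ and image inside $pT_p$. Both are finite, hence so is $T_p(A)$. By Lemma~\ref{count}, $A$ is Bassian.
\end{proof}

For the generalized Bassian property, we fit $F$ to the given embedding.

\begin{theorem}\label{converse}
If $r_0(G)$ and all $pT_p$ are finite, then $G$ is generalized Bassian.
\end{theorem}

\begin{proof}
Let $\phi:G\to\overline G=G/N$ be injective, and let $\pi:G\to\overline G$ be the canonical map. Choose a finitely generated $F_0$ with $G/F_0$ torsion. Since $\overline G/\pi(F_0)$ is torsion and $\phi(F_0)$ is finitely generated, there is an integer $m\geq1$ with
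$$
m\phi(F_0)\subseteq\pi(F_0).
$$
Put $F=mF_0$, which is again finitely generated with $G/F$ torsion, and put $B=B(F)$. Define
$$
\theta:G\to\overline G/\pi(B),\qquad\theta(x)=\phi(x)+\pi(B).
$$
The group $\overline G/\pi(B)$ is an image of $G/B$, so it is elementary. From $m^2\phi(F_0)\subseteq\pi(F)\subseteq\pi(B)$ we get $m^2\theta(F_0)=0$. Orders in an elementary group are square-free, so $\theta(F)=m\theta(F_0)=0$. By Lemma~\ref{core}(2), $\theta(B)=0$.

This says that $\phi$ embeds $B$ in $\pi(B)\cong B/(B\cap N)$. As $B$ is Bassian, $B\cap N=0$. By Lemma~\ref{disjoint}, $N$ is a summand of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{rank} and Proposition~\ref{torsion} show that (a) implies (b). Theorems~\ref{converse} and~\ref{BE} show that (b) implies (a) and (c). Finally, let $G=A\oplus E$ with $A$ Bassian and $E$ elementary. Then $A$ is generalized Bassian, so it satisfies (b). Since $r_0(G)=r_0(A)$ and $pT_p(G)=pT_p(A)$, so does $G$.
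\end{proof}

\section{Subgroups, and groups with bounded $p$-torsion}\label{C}

Theorem~\ref{converse} contains the special cases treated in \cite{DK}, among them the Warfield groups and the groups with $G/T$ divisible. It also gives \cite[Corollary~4.10]{DK} in a stronger form.

\begin{corollary}
Subgroups of generalized Bassian groups are generalized Bassian. In particular, the {\rm B+E}-groups are exactly the subgroups of generalized Bassian groups.
\end{corollary}

\begin{proof}
Condition (b) of Theorem~\ref{main} passes to subgroups.
\end{proof}

We did not need the more general decomposition in \cite[Theorem~3.1]{DK}, but it too has a direct proof. The choice of finite summands below is taken from there; adding up projections replaces the homological part of the argument.

\begin{proposition}
A group $G$ has finite torsion-free rank and all $T_p$ bounded if, and only if, $G=H\oplus S$, where $H$ is Bassian and $S$ is a torsion group whose primary components are bounded.
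\end{proposition}

\begin{proof}
Sufficiency holds because $H$ satisfies condition (b) of Theorem~\ref{main}. For necessity, take $F$ finitely generated with $G/F$ torsion. Each $T_p$ is a direct sum of cyclic groups and a summand of $G$; let $\rho_p:G\to T_p$ be a projection. As $\rho_p(F)$ is finite, we can write $T_p=R_p\oplus S_p$ with $R_p$ finite and $\rho_p(F)\subseteq R_p$. The resulting projection $\sigma_p:G\to S_p$ vanishes on $F$.

Given $x\in G$, choose $n\geq1$ with $nx\in F$. Then $\sigma_p(x)=0$ whenever $p\nmid n$. So $\sum_p\sigma_p$ is a well-defined projection of $G$ onto $S=\bigoplus_pS_p$. Its kernel $H$ has finite torsion-free rank and $T_p(H)\cong R_p$ for all $p$, so $H$ is Bassian by Lemma~\ref{count}.
\end{proof}

\end{document}
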